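\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\dd}{\pmb{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\widetilde{T}}

\begin{document}
\title[Almost flat gluings]{Enumeration of almost flat polygon gluings on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count gluings of at most $N$ squares, or of at most $N$ triangles, into a surface with $h$ cross caps, when $n$ vertices have prescribed degrees and all the others are flat. The orientable counts are governed by quasimodular forms and grow as a Masur--Veech volume times a power of $N$. We determine the non-orientable growth for every list of degrees. The count is asymptotic to a constant times $N^{h+n-2}(\log N)^h$, except in two explicit families, where the order is $N^{h+n-2}(\log N)^{h-1}$ or $N^{h+n-1}$. In particular, quasimodularity fails. The logarithms come from cross caps that stretch into long M\"obius bands. When no degree exceeds the flat one by more than one, we express the constant through a Masur--Veech volume of genus zero and find the limit law of these bands.
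\end{abstract}

\maketitle

\section{Introduction}
A {\em tiling} is a closed connected surface obtained from finitely many unit squares, or from finitely many unit equilateral triangles, by identifying the sides in pairs, with or without a twist. Put $q=4$ for squares and $q=6$ for triangles. A vertex of degree $d$ has total angle $2\pi d/q$, so it is flat when $d=q$. We say that a tiling has {\em type} $\dd=(d_1,\dots,d_n)$, where $n\ge1$ and $d_i\neq q$, if its non-flat vertices are labelled $p_1,\dots,p_n$ and $p_i$ has degree $d_i$. If the Euler characteristic is $2-h$, then
\begin{equation}\label{gb}
\sum_{i=1}^n(d_i-q)=q(h-2).
\end{equation}
In the non-orientable case $h$ is the number of cross caps. Let $T_{\dd}(N)$ and $\TT_{\dd}(N)$ be the numbers of orientable and of non-orientable tilings of type $\dd$ with at most $N$ tiles. A tiling is counted with weight $1/|\mathrm{Aut}|$, where automorphisms fix each $p_i$ and may reverse orientation. Note that $|\mathrm{Aut}|\le 2d_1$.

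In the language of Alexeev, Andersen, Penner and Zograf \cite{AAPZ}, tiles are backbones, identifications are twisted or untwisted chords, and vertices are boundary cycles. The degree of a vertex is the number of chords traversed by its cycle. The differential equations of \cite{AAPZ} keep track of either the sizes of the backbones or the lengths of the boundary cycles. Here we prescribe both, in the almost flat regime, which is also the regime of the planar model of \cite{KSW}.

The orientable problem is well understood. Thurston \cite{Th} treated triangulated spheres with all $d_i<6$; see also \cite{ES}. Eskin and Okounkov \cite{EO1,EO2} proved that covers of the torus and of the pillowcase are counted by quasimodular forms, and Engel \cite{En} extended this to orientable tilings of any type. The numbers $T_{\dd}(N)$ grow as a power of $N$, and the coefficient is a Masur--Veech volume \cite{En,Ng,KN}.

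For non-orientable surfaces, flat triangulations of the Klein bottle and fullerenes on the projective plane have been studied \cite{DU,DS}, and M\"obius graphs with given boundary lengths but unrestricted vertex degrees are counted in \cite{CGGO}. We know of no earlier determination of the growth of $\TT_{\dd}(N)$ for general $\dd$. To state ours, put
$$D=h+n-2,\qquad m_i=\lceil d_i/q\rceil-1,\qquad m=\sum_{i=1}^n m_i,$$
and let $\nu$ be the number of $d_i$ that are not divisible by $q$. By (\ref{gb}),
\begin{equation}\label{m}
m-(h-2)=\sum_{i=1}^n\big(\lceil d_i/q\rceil-d_i/q\big).
\end{equation}
Hence $\nu\neq1$, and $m\geq h-1$ whenever $\nu\geq2$.

\begin{thm}[Growth of non-orientable tilings]\label{thm1}
Let $\dd$ be a list of positive integers different from $q$ that satisfies (\ref{gb}) for an integer $h\geq1$. Then there is a constant $c(\dd)>0$ such that, as $N\to\infty$,
$$\TT_{\dd}(N)\sim c(\dd)\cdot
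\begin{cases}
N^{D+1}&\text{if }\nu=0,\\
N^{D}(\log N)^{h}&\text{if }\nu=2,\\
N^{D}(\log N)^{\min(h,m)}&\text{if }\nu\geq3.
\end{cases}$$
\end{thm}

For $\nu\geq 2$ we denote the exponent of the logarithm by $\kappa$. It equals $h$ or $h-1$. The flat metrics in question then depend on $2D$ real parameters, so a finite volume would suggest the order $N^D$. This order occurs only for the projective plane with at least three non-flat vertices, all of degree less than $q$. In hyperbolic geometry, short one-sided curves are known to make volumes of moduli spaces infinite \cite{No,Ge}. Theorem \ref{thm1} gives the exact rate of the corresponding divergence for tilings.

\begin{cor}\label{cor}
If $\nu\geq2$ and $\kappa\geq1$, then the generating series of non-orientable tilings of type $\dd$ by the number of tiles is not a quasimodular form, even of mixed weight, for any congruence subgroup. Moreover, $T_{\dd}(N)/\TT_{\dd}(N)=O((\log N)^{-\kappa})$.
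\end{cor}

\begin{rem}
For maps with unrestricted degrees, orientable and non-orientable surfaces of the same Euler characteristic give the same order of growth \cite{BC}. Note also that by Theorem \ref{thm1} every list allowed by (\ref{gb}) with $h\geq1$ occurs. For instance, the torus has no triangulation of type $(5,7)$ \cite{IKRSS}, whereas the Klein bottle has about $c\,N^2(\log N)^2$ of them.
\end{rem}

When all degrees are at most $q+1$ we can say more. This covers, for example, triangulations with vertices of degrees $5$, $6$ and $7$. Suppose that $n_+\geq h$ of the degrees equal $q+1$; by (\ref{gb}) this is automatic for $h\geq3$. Let $\dd'$ be obtained from $\dd$ by replacing $h$ entries $q+1$ with $1$. Tilings of type $\dd'$ are spheres, and
$$v(\dd')=\lim_{N\to\infty}N^{2-n}\,T_{\dd'}(N)$$
is, up to normalization, the Masur--Veech volume of a genus zero stratum of $q$-differentials. An algorithm for such volumes is given in \cite{En}.

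\begin{thm}[Leading constant and typical tiling]\label{thm2}
Let $h\geq1$, let $d_i\leq q+1$ for all $i$, and let $n_+\geq h$. Then
$$c(\dd)=\binom{n_+}{h}\Big(\frac{2}{q-2}\Big)^{h}\,\frac{(n-2)!}{(n+h-2)!}\;v(\dd').$$
With probability tending to one, a random tiling counted by $\TT_{\dd}(N)$ contains $h$ disjoint flat M\"obius bands, each bounded by a straight loop at a vertex of degree $q+1$. They can be chosen so that the following limit laws hold. If $\ell_1,\dots,\ell_h$ are the lengths of the loops, then the ratios $\log\ell_i/\log N$ become independent and uniform on $[0,\frac12]$. The fractions of the area lying in the $h$ bands and in their complement converge to the Dirichlet law with parameters $(1,\dots,1,n-2)$.
\end{thm}

The proof of Theorem \ref{thm1} has three parts. Section 2 shows that the count is asymptotic to $cN^a(\log N)^b$ for some $a$ and $b$ (Proposition \ref{exist}), so that only the order of magnitude remains to be found. Sections 3 and 4 give the upper bound by decomposing a tiling scale by scale (Propositions \ref{collar}--\ref{ineq}). Section 5 constructs enough tilings to match it (Proposition \ref{lower}). Theorem \ref{thm2} is proved in Section 6.

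Throughout, $\Lambda\subset\C$ is the vertex lattice of the plane tiling, and $G$ is the dihedral group of order $2q$ that preserves $\Lambda$. Polygons with vertices in $\Lambda$, glued by elements of $G\ltimes\Lambda$ into a closed surface, form a tiling. We write $\Sigma=\{p_1,\dots,p_n\}$. All implied constants depend only on $\dd$.

\section{Tilings as lattice points in cones}

\begin{prop}\label{exist}
Each of $T_{\dd}(N)$ and $\TT_{\dd}(N)$ either vanishes identically or is asymptotic to $cN^a(\log N)^b$ for some $c>0$ and $a,b\geq0$.
\end{prop}

\begin{proof}
We use the following theorem of Sargos \cite{Sa}. Let $P$ be a polynomial in $r\geq1$ variables that has non-negative coefficients and depends on each variable. Then the series $\sum_{x\in\Z_{\geq1}^r}P(x)^{-s}$ has a finite abscissa of convergence $a>0$ and continues to a meromorphic function on $\C$ with real poles. By Landau's theorem $a$ is a pole, say of order $b+1$. Delange's Tauberian theorem \cite{De} then gives
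\begin{equation}\label{sargos}
\#\{x\in\Z_{\geq1}^r:\ P(x)\leq N\}\sim cN^a(\log N)^b,\qquad c>0.
\end{equation}

To reduce to (\ref{sargos}) we use a version of the motorcycle graph of \cite{EGKT}. {\em Frame} a tiling by choosing a half edge and a local orientation at each $p_i$. This multiplies the weighted count by $\prod 2d_i$, removes automorphisms, and orders the half edges at $\Sigma$. Take these half edges in turn. If one has not yet been drawn, draw the straight edge path that starts with it, and stop on first reaching $\Sigma$ or a point already drawn. The result is a graph with boundedly many nodes, namely the points of $\Sigma$ and the stopping points.

The components of its complement are flat. Their angles are $2\pi/q$ at $\Sigma$ and at most $\pi$ elsewhere, since a drawn line passes through every other node. By the Gauss--Bonnet formula, a component is a disc unless all its angles equal $\pi$. In the latter case a boundary circle would be a closed drawn line avoiding $\Sigma$. This is impossible, because every drawn edge continues straight back to $\Sigma$. So the components are convex polygons.

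There are finitely many possibilities for the framed embedded graph together with its angles. Fix one; it determines orientability. The lengths of its edges form a positive integer solution $x$ of the homogeneous linear system saying that each polygon closes up. Conversely, each such solution gives a framed tiling on which the procedure draws the same graph, since the procedure depends only on incidences and angles. So we have a bijection.

The number of tiles is a quadratic form $Q(x)$. On the cone of non-negative real solutions, addition is Minkowski addition of convex polygons, possibly degenerate. Mixed areas are non-negative, so the bilinear form of $Q$ is non-negative on this cone. After triangulating the cone, the positive integer solutions become a finite disjoint union of sets $x_0+\Z_{\geq0}v_1+\dots+\Z_{\geq0}v_r$, with $x_0$ and the linearly independent vectors $v_i$ in the cone. The polynomial $Q(x_0+\sum k_iv_i)$ has non-negative coefficients. It depends on each $k_i$, as there are finitely many tilings of a given size. Splitting according to which $k_i$ vanish, we express the count for large $N$ as a constant plus a finite sum of counts of the form (\ref{sargos}).
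\end{proof}

\section{Systems of short saddle connections}

Let $X$ be a tiling of type $\dd$ with at most $N$ tiles. A {\em saddle connection} is a straight segment that meets $\Sigma$ exactly in its endpoints. It is {\em simple} if its interior is embedded. A {\em system} is a graph $\Gamma$ with vertex set $\Sigma$ whose edges are simple saddle connections with disjoint interiors. It is standard that every system extends to a triangulation, so it has at most $3D$ edges. Building systems from short saddle connections is a method of \cite{KMS,MS}; compare the proof of finiteness of the orientable volumes in \cite{Ng}.

The components of $X\setminus\Gamma$ are called {\em regions}. A boundary circle of a region $U$ is either a closed edge path or an isolated vertex. Its {\em opening} $\omega$ is the sum of $\alpha-\pi$ over its corner angles $\alpha$ in the first case, and the cone angle in the second. The linear holonomy around the circle is a rotation through $\pm\omega$, so $\omega$ is a multiple of $2\pi/q$. The Gauss--Bonnet formula reads
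\begin{equation}\label{open}
\sum_{\text{circles of }U}\omega=-2\pi\chi(U).
\end{equation}

A {\em band} is a region isometric to the quotient of an open Euclidean strip by a translation (a {\em cylinder}) or by a glide reflection (a {\em M\"obius band}). Its {\em width} is that of the strip.

\begin{rem}\label{wide}
For any $\lambda$, the tiling $X$ has at most $h$ M\"obius bands with boundary length at most $\lambda$ and width greater than $\lambda$. Indeed, a closed geodesic of one such band is too short to cross another. So two of them that meet are parallel, and then they coincide. But $X$ has no more than $h$ disjoint one-sided curves.
\end{rem}

\begin{prop}\label{collar}
Let $\Gamma$ be a system of total length $\ell$, and let $U$ be a region that is neither a triangle nor a band. Then $U$ contains a simple saddle connection of length $O(\ell+\sqrt N)$. If it contains none of length at most $2\ell$, then $U$ is not a disc, all its corner angles are at least $\pi$, and all its openings are positive.
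\end{prop}

\begin{proof}
We may assume that $U$ contains no simple saddle connection of length at most $2\ell$. Let $\widetilde U$ be the metric completion of its universal cover. It is a simply connected complex of Euclidean triangles in which each vertex link is a segment or a line. Hence it is a CAT(0) space \cite[II.5]{BH}. In particular, a local geodesic is the unique shortest path between its endpoints.

If $U$ were a disc, it would have a diagonal shorter than its perimeter, which is at most $2\ell$. So $U$ is not a disc, and the boundary of $\widetilde U$ has at least two components, each a line or a point. Let $L$ be the least distance between vertices on different components. It is attained by a single saddle connection, and this one is simple. Otherwise write it as $\alpha\beta\gamma$, where $\beta$ is a loop at a crossing. Both $\alpha\gamma$ and $\alpha\beta^{-1}\gamma$ are homotopic to paths shorter than $L$, so both are homotopic into the boundary. Then so is $\alpha\beta\gamma=(\alpha\gamma)(\alpha\beta^{-1}\gamma)^{-1}(\alpha\gamma)$, a contradiction. Thus $L>2\ell$.

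Suppose that a circle with at least two sides has a corner of angle less than $\pi$. The arc that joins the two neighbouring vertices and cuts off this corner is simple. Its geodesic representative has length at most $2\ell$ and leaves the boundary. It does not cross itself, since crossing geodesics in $\widetilde U$ have linked endpoints. So it contains a simple saddle connection that we have excluded.

Suppose next that a circle with one side has corner angle $\pi-\theta<\pi$. Then $\theta\geq\pi/3$. Take the isosceles triangle with this side as base and apex angle $\theta$; its diameter is at most $\ell$. Glue its legs together and develop the resulting cone into $U$, moving away from the base through parallel loops. Since $U$ has no interior cone point, we touch the boundary no later than at the apex. The first contact is not with the original circle. Indeed, along the moving loop the developed part has angles $\pi$ and $\pi+\theta$, while along the circle $U$ has angles $\pi$ and $\pi-\theta$. The two curves would have to run together up to a corner of one of them, where the angles do not fit. So the contact is with another circle, and $L\leq2\ell$, a contradiction.

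Thus all corner angles are at least $\pi$, and the boundary lines of $\widetilde U$ are geodesics. Suppose that some opening is zero, so that a boundary line is straight. Take the maximal flat strip along this line. Its far side is a periodic chain of saddle connections, each of length at most $2\ell$. One that passes through the interior of $\widetilde U$ cannot join a boundary component to itself, by uniqueness of geodesics, nor two different components, since $L>2\ell$. So the far side lies in the boundary, and $U$ is a band, contrary to assumption.

Hence all openings are positive. There are at most $6D$ corners, so for some $\delta>0$ depending only on $\dd$ there is a corner of angle at least $\pi+\delta$ or an isolated vertex of cone angle at least $\delta$. Take there an open sector of angle $\delta$ and radius $(L-\ell)/2$. At a corner, choose it so that its rays make obtuse angles with both sides. The rays cannot return to their own boundary component, and different components are at least $L-\ell$ apart, so the sector exists in $\widetilde U$. Its translates under deck transformations are disjoint. For translates based on different components this follows from the radius. For those based at different vertices of one line, it holds because a triangle cannot have two obtuse angles. For those based at one point, it is uniqueness of geodesics. So the sector embeds in $X$, and $(L-\ell)^2=O(N)$.
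\end{proof}

Now start with $\Gamma_0=\Sigma$. As long as $\Gamma_{j-1}$ has regions other than triangles and bands, let $e_j$ be a shortest simple saddle connection lying in such a region, and put $\Gamma_j=\Gamma_{j-1}\cup e_j$. Bands are never subdivided. The process stops after $r\leq3D$ steps. The set of candidates only shrinks, so by Proposition \ref{collar} and induction,
$$1\leq|e_1|\leq\dots\leq|e_r|\leq2^S,$$
where $S$ is an integer depending only on $N$ and $\dd$, with $2^S\asymp\sqrt N$. We fix one such sequence for each tiling.

\section{The upper bound}

Put $s_j=\lceil\log_2|e_j|\rceil$, $s_0=0$ and $s_{r+1}=S$. The {\em gaps} $g_j=s_{j+1}-s_j$, for $0\leq j\leq r$, are non-negative and sum to $S$. Let $V$ be the flat tangent bundle of $X\setminus\Sigma$, and let $\mu_j$ be the number of M\"obius bands among the regions of $\Gamma_j$. Define
$$Z_j=H^1_c(X\setminus\Gamma_j;V),\qquad I_j=\dim Z_j+\mu_j.$$

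Cut each band of $\Gamma_r$ along a simple saddle connection that crosses it, chosen so that its component along the band is at most the length of a boundary circle. Then $X$ is glued from boundedly many lattice polygons. The {\em pattern} of $X$ records this cell complex, the linear parts in $G$ of the gluing maps, and the edges $e_1,\dots,e_r$. There are finitely many patterns, and the pattern determines the numbers $I_j$.

\begin{prop}\label{count}
The number of tilings with a given pattern and given gaps is
$$O\big(2^{\,I_0g_0+\dots+I_rg_r}\big).$$
If $j<r$ and $\dim Z_{j+1}=\dim Z_j$, then $g_j=O(1)$.
\end{prop}

\begin{proof}
A tiling is determined by its pattern and the vectors $z(e)\in\Lambda$ of the edges. Since all vertices lie in $\Sigma$, the space $Z_0$ consists of the real solutions of the equations saying that each polygon closes up. The subspace $Z_j$ is cut out by $z(e_1)=\dots=z(e_j)=0$.

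Given the earlier vectors, $z(e_j)$ lies in an affine subspace of dimension $\delta_j=\dim Z_{j-1}-\dim Z_j$. So it has $O(2^{\delta_js_j})$ possible values. If $\delta_j=0$, it is a fixed linear function of the earlier vectors, which proves the second assertion. Summation by parts gives
$$\sum_{j=1}^r\delta_js_j=\sum_{i=0}^r(\dim Z_i-\dim Z_r)\,g_i.$$

It remains to choose the crossing edges. A band with boundary length $a=O(\sqrt N)$ has width $O(N/a)$. For a cylinder, the crossing vector therefore has $O(N)=O(2^{2S})$ possible values, and the cylinder contributes $2$ to $\dim Z_r$. For a M\"obius band, the closing equation fixes the component along the band. So there are $O(N/a)$ values, and the band contributes $1$ to $\dim Z_r$. If $e_j$ is its last boundary edge, then $N/a=O(2^{S+g_j+\dots+g_r})$. Altogether the crossing edges add $\sum_i(\dim Z_r+\mu_i)g_i$ to the exponent.
\end{proof}

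Call an index $j$ {\em separated} if $g_j>C_0$. Here $C_0$ is a constant so large that for separated $j<r$ we have both $\dim Z_{j+1}<\dim Z_j$ and $|e_{j+1}|>2(|e_1|+\dots+|e_j|)$. For separated $j$, the last assertion of Proposition \ref{collar} thus applies to every region of $\Gamma_j$ other than triangles and bands. Put $I^*=2D+2$ if $\nu=0$, and $I^*=2D$ otherwise.

\begin{prop}\label{ineq}
We have $I_j\leq I^*$ for all $j$. Suppose that $I_j=I^*$.

{\rm(1)} If $\nu=0$, then $\mu_j=\mu_r$.

{\rm(2)} If $\nu\geq3$, $j$ is separated and $\mu_j=h$, then each component of $\Gamma_j$ has one vertex, and $m\geq h$.
\end{prop}

\begin{proof}
For a region $U$ of $\Gamma_j$, put $f(U)=\dim H_c^2(U;V)$. Since $H^0_c(U;V)=0$,
$$\dim H^1_c(U;V)=f(U)-2\chi(U).$$
By Poincar\'e duality, $f(U)$ is the dimension of the space of vectors $v$ with $Av=(\det A)v$ for all $A$ in the holonomy group of $U$. So $f=2$ if this group is trivial, $f=1$ if it is generated by one reflection, and $f=0$ if it contains a non-trivial rotation. Discs contribute nothing to $I_j$. Put $f'(U)=2$ for M\"obius bands and $f'(U)=f(U)$ for the other regions. Then $I_j=\sum_U(f'(U)-2\chi(U))$, where from now on $U$ runs over the regions that are not discs.

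Add the disc regions to $\Gamma_j$, and let $B$ run over the components of a regular neighbourhood of the result. Suppose that $B$ contains $n_B\geq1$ points of $\Sigma$, has $\beta_B$ boundary circles, and has Euler characteristic $2-h_B-\beta_B$. Then
$$D=n-\chi(X)=\sum_B(n_B+h_B+\beta_B-2)-\sum_U\chi(U).$$
The pieces $B$ and $U$ are the vertices of a connected graph whose edges are the boundary circles. If $b_1$ is its first Betti number, we obtain
\begin{equation}\label{defect}
\begin{aligned}
I_j&=2D+2-2\Delta,\\
\Delta&=b_1+\sum_U\Big(1-\frac{f'(U)}2\Big)+\sum_B(n_B-1+h_B).
\end{aligned}
\end{equation}
All terms of $\Delta$ are non-negative. If $\Delta=0$, every region other than the M\"obius bands has trivial holonomy and so is orientable. No further M\"obius band can then appear. This settles the case $\nu=0$.

Suppose that every $B$ is planar and no $U$ has $f(U)=0$. The boundary circles are two-sided, so they all have trivial holonomy. Hence
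\begin{equation}\label{integral}
\text{the cone angles in each $B$ add up to a multiple of }2\pi.
\end{equation}
If $\Delta<1$, this applies with all $n_B=1$ and gives $\nu=0$. So $I_j\leq2D$ when $\nu>0$.

In case (2) we have $\Delta=1$, and removing the $h$ M\"obius bands leaves a planar surface. So $b_1=0$, all $h_B=0$, and every other $U$ is planar, with $f(U)\in\{0,2\}$. If no $U$ had $f(U)=0$, then one $B$ would have $n_B=2$ and the others $n_B=1$, and (\ref{integral}) would give $\nu\leq2$. So exactly one region $U_0$ has $f(U_0)=0$, and all $n_B=1$.

The disc regions are triangles, and the number of corners at a vertex is even. Hence the cone angle in $B$ is congruent modulo $2\pi$ to the sum of the openings of the circles of $B$. Only circles of $U_0$ matter here, and each $B$ has at most one of them because $b_1=0$. Let $\omega_1,\dots,\omega_\beta$ be the openings of $U_0$. They are positive, since $U_0$ is not a band. By (\ref{m}) and (\ref{open}),
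$$m-(h-2)=\sum_{i=1}^{\beta}\Big(\Big\lceil\frac{\omega_i}{2\pi}\Big\rceil-\frac{\omega_i}{2\pi}\Big)\geq\beta-(\beta-2)=2.\qedhere$$
\end{proof}

Let $J$ be the set of separated indices $j$ with $I_j=I^*$. Fix the pattern and $J$, and sum the bound of Proposition \ref{count} over the gaps, writing it as $2^{I^*S}\prod_j2^{-(I^*-I_j)g_j}$. Each gap outside $J$ either is bounded or contributes a convergent geometric series. The gaps in $J$ then have a prescribed sum, which is at most $S$. Therefore, for $k\geq0$,
\begin{equation}\label{upper}
\#\{X:\ |J|\leq k+1\}=O\big(N^{I^*/2}(\log N)^{k}\big).
\end{equation}

If $i<j$ both lie in $J$, then $\dim Z_j<\dim Z_i$, and so $\mu_i<\mu_j$. Since $0\leq\mu_j\leq h$, we always have $|J|\leq h+1$. By Proposition \ref{ineq}, we have $|J|\leq1$ if $\nu=0$, and $|J|\leq h$ if $\nu\geq3$ and $m=h-1$. So (\ref{upper}) bounds $\TT_{\dd}(N)$ by the orders stated in Theorem \ref{thm1}. For orientable tilings all $\mu_j$ vanish, and we recover
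\begin{equation}\label{orient}
T_{\dd}(N)=O(N^D)\qquad(\nu\geq2).
\end{equation}

\section{Inserting M\"obius bands}

The bands in this section run along edges of the tiling. A M\"obius band of this kind exists with any even boundary length and any even number of rows, so there are $\asymp N/a$ of them with boundary length $a=O(\sqrt N)$ and at most $\eta N$ tiles. Here and below $\eta>0$ is a sufficiently small constant.

We use the following operation. Suppose that a boundary circle of a flat surface is straight except for one corner of angle $\alpha$. Divide it, starting at the corner, into $k\geq1$ segments, and glue each segment to a whole boundary circle of a new band. We call this {\em attaching $k$ bands}. All division points become one point of a surface, and the angle there is
\begin{equation}\label{attach}
\alpha+(2k-1)\pi.
\end{equation}

\begin{prop}\label{lower}
For large $N$, the number $\TT_{\dd}(N)$ is at least a positive constant times the order stated in Theorem \ref{thm1}.
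\end{prop}

\begin{proof}
{\em The case $\nu=0$.} Start with a M\"obius band and attach $m_1+1$ bands to its boundary. By (\ref{attach}) this creates a vertex of degree $d_1$. Let one of the new bands be a cylinder and the others M\"obius bands. Attach $m_2+1$ bands to the free boundary of the cylinder, and continue, using only M\"obius bands at the $n$-th step. Give all attached M\"obius bands boundary length $2$; this fixes the other boundary lengths. The surface has type $\dd$ and consists of $m+2=h$ M\"obius bands and $n-1$ cylinders. Their widths can be chosen in $\asymp N^{D+1}$ ways. The tiling together with a suitable framing determines the widths, so each tiling arises boundedly often.

\smallskip
{\em The case $\nu=2$.} Let $d_1,d_2$ be the degrees not divisible by $q$. Their residues add up to $q$, so we may assume that $\theta=2\pi(d_1/q-m_1)$ lies in $(0,\pi]$. For multiples $b>t\geq0$ of $6$, take the isosceles trapezoid with vertices
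$$0,\quad b,\quad z+t,\quad z,\qquad\text{where } z=\frac{b-t}{1-e^{i\theta}}\in\Lambda.$$
Glue its legs by the rotation through $\theta$. The bottom becomes a circle with corner angle $\pi-\theta$. The top becomes a circle with corner angle $\pi+\theta$, or a cone point of angle $\theta$ if $t=0$.

Attach $m_1$ M\"obius bands to the top, taking $t=0$ if $m_1=0$. Attach $m_2+1$ bands to the bottom. By (\ref{attach}) the two vertices have degrees $d_1$ and $d_2$. Create $p_3,\dots,p_n$ as in the first case, along a chain of $n-2$ cylinders that begins with the last band on the bottom. All other bands are M\"obius bands, and there are $m+1=h$ of them.

Their boundary lengths $a_1,\dots,a_h$ determine all other boundary lengths. Let $a_h$ belong to a band at the end of the chain, or to the last band on the bottom if $n=2$. Take multiples of $6$ with
$$a_1+\dots+a_{h-1}<a_h\leq\eta\sqrt N.$$
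This ensures $b>t$. If $\theta=\pi$, the trapezoid has height zero and its sides are glued directly. The same inequality then puts the top and one leg inside the last segment of the bottom, so no further division points meet, and the angles are as stated.

Each M\"obius band has $\asymp N/a_j$ possible widths. A cylinder of circumference $a$ has $\asymp N/a$ widths and $a$ positions for the next vertex. As before, a framing recovers all parameters. So the number of tilings is at least a constant times
$$N^{n-2}\sum_{a_1,\dots,a_h}\ \prod_{j=1}^h\frac N{a_j}\asymp N^D(\log N)^h.$$

{\em The case $\nu\geq3$.} Choose $0\leq k_i\leq m_i$ with $\sum k_i=\kappa$, and put $\sigma_i=d_i/q-k_i-1>-1$. Then $\sum\sigma_i=h-\kappa-2$ equals $-2$ or $-1$. For generic points $\xi_i\in\C$, take accordingly the metric
$$\prod_i|\xi-\xi_i|^{2\sigma_i}|d\xi|^2\qquad\text{or}\qquad\prod_i\big(|\xi-\xi_i|\,|1+\bar\xi_i\xi|\big)^{2\sigma_i}|d\xi|^2.$$
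The second is invariant under $\xi\mapsto-1/\bar\xi$. We obtain a flat sphere or projective plane $X_0$ with cone angles $2\pi(\sigma_i+1)$. The rotations in its holonomy group are generated by these angles. After a rotation of the frame, the whole group lies in $G$.

Triangulate $X_0$ by saddle connections between the $n$ points, and scale it to the area of a quarter of a tile. Let $z^0$ be its list of edge vectors. The holonomy contains a non-trivial rotation, so $H^2_c$ of the punctured surface with coefficients in $V$ vanishes. This means that the rational linear map $\partial$, which takes a list of edge vectors to the sums around the triangles, is onto. Its kernel has dimension $2(D-\kappa)$.

For each $i$ with $k_i>0$, choose a corner of a triangle at the $i$-th point. We insert a short new side there, in a fixed edge direction $u_i$ of $\Lambda$. The polygon stays simple provided $-u_i$ is not in the closed convex cone spanned by the incoming and outgoing sides, and one of any two opposite directions has this property. The length of the new side is the sum of $k_i$ of the parameters $a_1,\dots,a_\kappa$.

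Since $\partial$ is onto, the polygons can be closed up by a correction $z(a)$ to the old sides that is linear in $a$. It consists of lattice vectors when all $a_j$ are multiples of a suitable even integer. Take such $a_j\leq\eta\sqrt N$. Give the old sides the vectors $z+z(a)$, where $z$ is a lattice point of $\ker\partial$ within $\eta\sqrt N$ of $\sqrt N z^0$. There are $\asymp N^{D-\kappa}$ choices of $z$.

After the old sides are glued, the $i$-th new side is a boundary circle. Its corner angle is $2\pi(\sigma_i+1)+\pi$, by continuity and because openings are multiples of $2\pi/q$. Attach $k_i$ M\"obius bands to it, with boundary lengths $a_j$ and widths in $(\eta\sqrt N,\eta N/a_j]$. By (\ref{attach}) the tiling has type $\dd$. It is non-orientable, it has at most $N$ tiles, and the number of choices is $\asymp N^D(\log N)^\kappa$.

It remains to see that each tiling arises boundedly often. By Remark \ref{wide} there are boundedly many possibilities for the bands. Fix one presentation of their complement by polygons as above. The old sides of any other presentation are straight segments of length $O(\sqrt N)$ between its vertices. A piece of such a segment of length $\eta\sqrt N$ can only cross old sides that follow one another around a single vertex of $X_0$. The directions of these sides turn monotonically, by angles bounded away from zero, and by less than $\pi$ in total since one line crosses them all. So the whole segment crosses boundedly many sides. It is determined by the sequence of sides it crosses and by its end corners, which leaves boundedly many possibilities.
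\end{proof}

Theorem \ref{thm1} now follows from Propositions \ref{exist} and \ref{lower} and the upper bound of Section 4.

\begin{proof}[Proof of Corollary \ref{cor}]
The second assertion follows from (\ref{orient}). For the first, evaluate the generating series at $e^{-t}$ and let $t\to0^+$. By Theorem \ref{thm1} and partial summation, its order is $t^{-D}(\log(1/t))^\kappa$. A quasimodular form, by its transformation law, would differ from a polynomial in $1/t$ by an exponentially small term.
\end{proof}

\section{The leading constant}

We now prove Theorem \ref{thm2}. Under its hypotheses $\nu=n\geq3$ and $\kappa=h$. Put $\lambda=\sqrt N\,e^{-\sqrt{\log N}}$. A {\em marking} of a tiling is a set of $h$ M\"obius bands with disjoint closures, each bounded by a single loop of length at most $\lambda$ at a vertex of degree $q+1$.

\begin{prop}\label{marking}
All but $o(N^D(\log N)^h)$ of the tilings counted by $\TT_{\dd}(N)$ have a marking.
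\end{prop}

\begin{proof}
By (\ref{upper}) we may assume that $|J|=h+1$. The largest $j\in J$ then has $\mu_j=h$. The summation that gave (\ref{upper}) shows that only $O(N^D(\log N)^{h-1/2})$ of these tilings have $g_j\leq2\sqrt{\log N}$. In the others, all edges of $\Gamma_j$ are shorter than $\lambda$ once $N$ is large. By Proposition \ref{ineq}(2) these edges are loops.

Let $p$ be the vertex on one of the M\"obius bands. Suppose that $p$ lies on $t$ triangles, and has $k\geq1$ corners in other regions. The latter have angles at least $\pi$. The cone angle at $p$ is less than $3\pi$ and the number $3t+k$ of corners is even, so $t+k=2$. If all regions at $p$ were triangles and M\"obius bands, their closures would make up $X$, and $n$ would be $1$. So $t=0$, the band is bounded by a single loop, and the other corner at $p$ is not in a M\"obius band. The cone angle is at least $2\pi$, so $p$ has degree $q+1$.
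\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first list the tiled M\"obius bands with a distinguished boundary vertex. Place that vertex at $0$. The band is given by a glide reflection $x\mapsto Rx+u$, where $R\in G$ is a reflection and $u\in\Lambda$, and its boundary vector is $y=u+Ru$. There are two conjugacy classes of reflections in $G$. The centralizer of $R$ permutes simply transitively the four quadrants formed by its axis and the perpendicular line. So for each class, the bands correspond to the points $u\in\Lambda$ of one open quadrant. If $u$ has components $a$ along the axis and $w$ across it, the band has boundary length $2a$, width $w$ and area $aw$.

The possible $a$ are the positive multiples of some $a_0$. For each of them, $w$ runs through a progression with difference $A/a_0$, where $A$ is the covolume of $\Lambda$, that is, the area of $(q-2)/2$ tiles. Sum over $a\leq\lambda/2$ and over the two classes, and use $\log\lambda\sim\frac12\log N$. For fixed $x>0$, the number of bands with boundary length at most $\lambda$ and at most $xN$ tiles is then
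\begin{equation}\label{bands}
(1+o(1))\,\frac{2}{q-2}\,xN\log N.
\end{equation}
If $\lambda$ is replaced by $N^\tau$ with $0<\tau<\frac12$, this count is multiplied by $2\tau$.

Given a marked tiling, replace each marked band by a {\em cap}, namely the isosceles triangle with base $y$ and apex angle $2\pi/q$ whose legs are glued together. Put $\zeta=e^{2\pi i/q}$. The apex is a lattice point, because $y\in(1-\zeta)\Lambda$. Indeed, for $q=6$ the number $1-\zeta$ is a unit, and for $q=4$ we have $Ru\equiv-u$ modulo $1-i$. The old vertex becomes flat and the apex has degree $1$. We obtain a tiled sphere whose type is a permutation of $\dd'$, in which each band has been replaced by $O(\lambda^2)=o(N)$ tiles.

Conversely, take such a sphere and assign a band to each of the $h$ chosen vertices of degree $1$. Since $y$ lies on an axis of reflection, its orbit under $G$ equals its orbit under rotations. So the band determines exactly one cap in the cone $\C/\langle\zeta\rangle$. Both the band and the cap have exactly one non-trivial symmetry fixing the boundary vertex, and it reverses the boundary loop. Hence, whenever the caps embed disjointly in the sphere, the surgery can be undone in a unique way, and it preserves automorphism groups.

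The caps do embed if the shortest saddle connection $e_1$ of the sphere is longer than a constant times $\lambda$. On a sphere we have $\mu_j=0$, and $I_j\leq\dim Z_1<\dim Z_0=2(n-2)$ for $j\geq1$, since $z(e_1)\neq0$. If $|e_1|=O(\lambda)$, then $g_1+\dots+g_r\to\infty$. So by Proposition \ref{count} only $o(N^{n-2})$ spheres with at most $2N$ tiles have $|e_1|=O(\lambda)$, and we may ignore them.

Let $x_0N$ be the size of the sphere, and let $x_1N,\dots,x_hN$ be the sizes of the bands. By (\ref{bands}) and the definition of $v(\dd')$, the weighted number of marked tilings is asymptotic to
$$\binom{n_+}{h}\Big(\frac{2N\log N}{q-2}\Big)^hv(\dd')\,N^{n-2}\int(n-2)\,x_0^{n-3}\,dx_0\cdots dx_h.$$
The integral is over the simplex $x_i\geq0$, $\sum x_i\leq1$, and equals $(n-2)!/(n+h-2)!$.

A marked band of width at most $\lambda$ has area $o(N)$, so markings with such a band are negligible. By Remark \ref{wide}, a tiling has at most one marking in which all widths exceed $\lambda$. Together with Proposition \ref{marking}, this shows that marked tilings and tilings have the same asymptotic count. This gives $c(\dd)$. The integrand gives the Dirichlet law, and the factor $2\tau$ after (\ref{bands}) gives the law of the lengths.
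\end{proof}

\begin{rem}
Take $q=6$ and $\dd=(7,1,4)$, so that $h=1$ and $\dd'=(1,1,4)$. A sphere of type $\dd'$ is the double of a triangle with vertices $0$, $z$ and $e^{2\pi i/3}z$, where $z\in\Lambda\setminus\{0\}$ is defined up to $G$. It has $2|z|^2$ tiles. Hence $v(\dd')=\pi/(12\sqrt3)$, and on the projective plane
$$\TT_{(7,1,4)}(N)\sim\frac{\pi}{48\sqrt3}\,N^2\log N.$$
\end{rem}

\section{Closing Remarks}

Theorem \ref{thm1} gives the exponents for every type, but we have computed the constant only for the types of Theorem \ref{thm2}. For larger degrees, (\ref{defect}) allows several bands to share a vertex, and also allows pieces with trivial holonomy. We have not evaluated these contributions. Our results concern tilings with at most $N$ tiles; the numbers with exactly $N$ tiles are not treated. In view of Corollary \ref{cor}, it would be interesting to identify the class of series that replaces quasimodular forms on non-orientable surfaces.

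\end{document}
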